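# The exact query complexity of distribution-free linearity and low-degree testing over the reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m=\lceil \ln 3/\ln\frac1{1-\varepsilon}\rceil$. We give a one-sided distribution-free tester for linearity of an arbitrary measurable function $f:\mathbb R^n\to\mathbb R$ that makes $m+2$ queries. Earlier linearity testers assumed that $f$ is continuous or bounded near the origin. For polynomials of degree at most $d$, our tester makes $dm+2=O(d/\varepsilon)$ queries, improving on $O(d^5+d^2/\varepsilon)$. In all sufficiently large dimensions, $dm+1$ queries do not suffice, even for adaptive testers. The previous lower bound was $\Omega(d+1/\varepsilon)$. We obtain the exact complexity for all other completeness and soundness parameters as well.

## 1. Introduction

### 1.1 The model

We use the model of Fleming and Yoshida [FY]. A tester can query a measurable function $f:\mathbb R^n\to\mathbb R$, draw unlabelled samples from an unknown Borel distribution $\mathcal D$, draw standard Gaussians, and compute exactly with real numbers. Measurable means measurable for the completions of both Lebesgue measure and $\mathcal D$. In the lower bounds, a tester may use arbitrary Borel rules to choose its queries and its output. Query and sample counts are worst-case.

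For a class $\mathcal C$ of functions, put
$$\operatorname{dist}_{\mathcal D}(f,\mathcal C)=\inf_{g\in\mathcal C}\Pr_{p\sim\mathcal D}[f(p)\ne g(p)].$$
Let $0<\varepsilon<1$ and $0<s<c\le1$. An **$(\varepsilon,c,s)$-tester** for $\mathcal C$ accepts with probability at least $c$ if $f\in\mathcal C$, and with probability at most $s$ if $\operatorname{dist}_{\mathcal D}(f,\mathcal C)>\varepsilon$. The usual one-sided and two-sided testers have $(c,s)=(1,\frac13)$ and $(\frac23,\frac13)$, respectively.

For $d\ge1$, let $\mathcal P_d$ be the space of polynomials of total degree at most $d$. Let $\mathcal H_d$ be the space of homogeneous polynomials of degree $d$, which we call **forms**. Thus $\mathcal H_1$ is the class of linear functions. A Lebesgue measurable additive function on $\mathbb R^n$ is linear [Ku], so $\mathcal H_1$ is also the class of measurable additive functions. Our results for $\mathcal H_1$ therefore cover additivity testing as defined in [FY].

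### 1.2 Previous results

Fleming and Yoshida [FY] tested additivity with $O(\varepsilon^{-1}\log\varepsilon^{-1})$ queries, and linearity with the same number when $f$ is continuous. Arora, Bhattacharyya, Fleming, Kelman and Yoshida [ABFKY] tested $\mathcal P_d$ with $O(d^5+d^2\varepsilon^{-1}\log\varepsilon^{-1})$ queries when $f$ is bounded on a ball about the origin. They also noted the lower bound $\Omega(d+1/\varepsilon)$.

Arora, Kelman and Meir [AKM] removed the logarithmic factors from these upper bounds. To my knowledge their bounds are the best known. The term $d^5+d^2/\varepsilon$ also appears in recent work on testing sparse polynomials with approximate queries [ABJS].

| Property | Best previous upper bound [AKM] | Previous lower bound | This paper (all measurable $f$; exact for large $n$) |
|---|---|---|---|
| Additivity | $O(1/\varepsilon)$ | $\Omega(1/\varepsilon)$ | $m+2$ |
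| Linearity | $O(1/\varepsilon)$, $f$ continuous or bounded on a ball | $\Omega(1/\varepsilon)$ | $m+2$ |
| Degree $\le d$ | $O(d^5+d^2/\varepsilon)$, $f$ bounded on a ball | $\Omega(d+1/\varepsilon)$ | $dm+2$ |

### 1.3 New results

**Theorem 1 (exact complexity).** Let $\mathcal C$ be $\mathcal H_d$ or $\mathcal P_d$, and let
$$m=\left\lceil\frac{\ln(c/s)}{\ln(1/(1-\varepsilon))}\right\rceil .$$

1. For every $n$, there is a nonadaptive $(\varepsilon,c,s)$-tester for $\mathcal C$ that makes $dm+2$ queries and draws $m$ samples from $\mathcal D$.
2. If $n>(m+1)/\big((1-\varepsilon)^{m-1}-s/c\big)$, every $(\varepsilon,c,s)$-tester for $\mathcal C$ makes at least $dm+2$ queries. This holds even if the tester is adaptive and knows $\mathcal D$.
3. For every $n$, every $(\varepsilon,c,s)$-tester for $\mathcal C$ makes at least $m$ queries and draws at least $m$ samples from $\mathcal D$.

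In particular, the query complexity of linearity lies between $m$ and $m+2$ in every dimension. Parts 1 and 2 follow from the next two theorems, in which $\mathcal C$ is again $\mathcal H_d$ or $\mathcal P_d$.

**Theorem 2.** For every integer $m\ge1$, there is a nonadaptive test with $dm+2$ queries and $m$ samples that always accepts members of $\mathcal C$, and accepts any measurable $f$ with probability at most
$$\big(1-\operatorname{dist}_{\mathcal D}(f,\mathcal C)\big)^m .$$

**Theorem 3.** Let $k\ge0$ be an integer. If an $(\varepsilon,c,s)$-tester for $\mathcal C$ makes at most $d(k+1)+1$ queries, then
$$\frac sc\ \ge\ (1-\varepsilon)^k-\frac{k+2}{n}.$$
This holds even if the tester is adaptive and knows $\mathcal D$.

For example, take $(c,s)=(\frac23,\frac13)$ and $k=\lfloor1/(4\varepsilon)\rfloor$. If $n>8+1/\varepsilon$, the right side exceeds $\frac12$. Hence the complexity is $\Theta(d/\varepsilon)$ already in these dimensions.

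**Relation to earlier techniques.** Testing by interpolation along lines goes back to Rubinfeld and Sudan [RS]. Checking samples from $\mathcal D$ against values at auxiliary random points is due to Halevy and Kushilevitz [HK]. For $d=1$, our test is a real-coefficient relative of the many-point version [KRV, BKMR] of the Blum–Luby–Rubinfeld test [BLR].

The soundness proofs in [FY, ABFKY, AKM] use majority decoding. Ours instead uses continuity of translation in $L^1$, which avoids any loss from union bounds. The lower bound uses Kneser's theorem for codes, due to Mirandola and Zémor [MZ].

**Notation.** Write $\gamma$ for the standard Gaussian measure on $\mathbb R^n$. Let $M=\dim\mathcal H_d$, and let $\phi(x)\in\mathbb R^M$ list the degree-$d$ monomials at $x$. We identify a form $Q$ with its coefficient vector, so $Q(x)=\langle Q,\phi(x)\rangle$. A function is **consistent** on a set if it agrees there with some form.

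## 2. The test

For $b\in\mathbb R$, a **$b$-polynomial** is a univariate polynomial $bu^d+r(u)$ with $\deg r<d$. We use three elementary facts.

- There is exactly one $b$-polynomial with prescribed values at $d$ distinct points.
- The class of $b$-polynomials is closed under translating the variable, adding a constant, and taking linear combinations whose coefficients sum to $1$.
- If $Q\in\mathcal H_d$, then $u\mapsto Q(x+up)$ is a $Q(p)$-polynomial.

**The test for $\mathcal H_d$.**

1. Independently draw $p_1,\dots,p_m\sim\mathcal D$, a point $x_0\sim\gamma$, and standard Gaussian scalars $t_{ij}$ for $1\le i\le m$ and $1\le j\le d$. If for some $i$ the numbers $0,t_{i1},\dots,t_{id}$ are not distinct, accept. This event has probability zero.
2. Put $x_i=x_{i-1}+t_{id}p_i$ for $1\le i\le m$, and put $v_0=f(x_0)$.
3. For $i=1,\dots,m$, let $g_i$ be the $f(p_i)$-polynomial with
$$g_i(0)=v_{i-1},\qquad g_i(t_{ij})=f(x_{i-1}+t_{ij}p_i)\quad(1\le j<d),$$
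and put $v_i=g_i(t_{id})$.
4. Accept if and only if $v_m=f(x_m)$.

The test queries $x_0$, $x_m$, the $m$ samples, and $m(d-1)$ further points. It does not query $x_1,\dots,x_{m-1}$. The total is $dm+2$ nonadaptive queries. If $f\in\mathcal H_d$, induction gives $v_i=f(x_i)$ for all $i$, so the test accepts.

For linearity, the whole test is the single check
$$f\Big(x_0+\sum_{i=1}^m t_ip_i\Big)=f(x_0)+\sum_{i=1}^m t_if(p_i).$$

**The test for $\mathcal P_d$.** Define $F$ on $\mathbb R\times\mathbb R^n$ by $F(a,x)=a^df(x/a)$ for $a\ne0$, and $F(0,x)=0$. Let $\mathcal D'$ be the law of $(1,p)$ for $p\sim\mathcal D$. Run the test above on $(F,\mathcal D')$, accepting outright in the probability-zero event that some query has $a=0$.

Each query to $F$ costs one query to $f$. If $f\in\mathcal P_d$, then $F$ agrees with a form on $\{a\neq0\}$, so the test always accepts. The map $Q\mapsto Q(1,\cdot)$ is a bijection from forms in $n+1$ variables to $\mathcal P_d$. Therefore
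$$\operatorname{dist}_{\mathcal D'}(F,\mathcal H_d)=\operatorname{dist}_{\mathcal D}(f,\mathcal P_d),$$
and it suffices to prove soundness for $\mathcal H_d$.

In both tests, each point at which $f$ is queried either has law $\mathcal D$ or has a density. A measurable $f$ agrees with a Borel function outside a $(\gamma+\mathcal D)$-null set. We may therefore assume that $f$ is Borel.

## 3. Soundness: proof of Theorem 2

We will show that for almost every starting point $x_0$, there is one form that agrees with $f$ at almost every sample on which the test has a chance of accepting.

**Lemma 4.** Let $\mu$ be a probability measure on $\mathbb R^r$ with a density, and let $u\in\mathbb R^r$. As $h\to0$:

(i) for every Borel set $A$, we have $\mu\{\omega\in A:\omega+hu\notin A\}\to0$;

(ii) if $\mu(B_h)\to0$, then $\mu\{\omega:\omega+hu\in B_h\}\to0$.

*Proof.* Let $\rho$ be the density and put $\rho_A=\rho\mathbf 1_A$. The first quantity is at most $\|\rho_A-\rho_A(\cdot+hu)\|_1$. The second is at most $\mu(B_h)+\|\rho-\rho(\cdot-hu)\|_1$. Translation is continuous in $L^1$. ∎

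### 3.1 A grid of accepting runs

A **node set** is a set $T$ of $d+1$ real numbers containing $0$. For $p\in\mathbb R^n$, define
$$\mathrm{Fit}(p,T)=\{x:\ u\mapsto f(x+up)\text{ agrees on }T\text{ with an }f(p)\text{-polynomial}\}.$$
Membership is a Borel condition on $(x,p)$.

Fix $p_1,\dots,p_m$. A run of the test is then specified by $\omega=(x,(t_{ij}))\in\mathbb R^{n+md}$, where $x=x_0$. Let $A$ be the Borel set of runs that reach step 4 and accept. For $z,w\in\mathbb R^m$, let $\omega(z,w)$ be obtained from $\omega$ by the substitutions
$$x\mapsto x+\sum_l z_lp_l,\qquad t_{ij}\mapsto t_{ij}-z_i\ \ (j<d),\qquad t_{id}\mapsto t_{id}+w_i-z_i .$$
The difference $\omega(z,w)-\omega$ is linear in $(z,w)$ and does not depend on $\omega$.

**Lemma 5.** Let $T$ be a node set. If $\omega(z,w)\in A$ for all $z,w\in T^m$, then $x\in\mathrm{Fit}(p_i,T)$ for every $i$.

*Proof.* The $i$-th line of the run $\omega(z,w)$ can be parametrized as
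$$\ell_i(u)=x+\sum_{l<i}(t_{ld}+w_l)p_l+up_i+\sum_{l>i}z_lp_l .$$
It depends on $(z,w)$ only through $(w_{<i},z_{>i})$. Let $v_i$ and $g_i$ be the quantities computed in this run, and put $\tilde g_i(u)=g_i(u-z_i)$. Then $\tilde g_i$ is an $f(p_i)$-polynomial, and
$$\tilde g_i(z_i)=v_{i-1},\qquad \tilde g_i(t_{ij})=f(\ell_i(t_{ij}))\ \ (j<d),\qquad \tilde g_i(t_{id}+w_i)=v_i. \tag{1}$$
The $d+1$ arguments are distinct, so any $d$ of these conditions determine $\tilde g_i$.

First read (1) forwards, using its first $d$ conditions. The value $v_0$ depends only on $z$. By induction, $\tilde g_i$ depends only on $(z,w_{<i})$, and $v_i$ depends only on $(z,w_{\le i})$.

Next read (1) backwards, using its last $d$ conditions. All the runs accept, so $v_m=f\big(x+\sum_l(t_{ld}+w_l)p_l\big)$ depends only on $w$. By downward induction, $v_i$ and $\tilde g_i$ depend only on $(w,z_{>i})$.

Since $(z,w)$ ranges over a product set, the two conclusions combine:

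- $\tilde g_i$ depends only on $(w_{<i},z_{>i})$;
- $v_i$ depends only on $(w_{\le i},z_{>i})$.

We now prove the following by downward induction on $i$: for each $l>i$, with the other variables fixed, $v_i$ agrees on $T$ with an $f(p_l)$-polynomial in $z_l$.

This is vacuous for $i=m$. Assume it for $i$, and consider $v_{i-1}=\tilde g_i(z_i)$. The claim for $l=i$ holds because $\tilde g_i$ does not depend on $z_i$. For $l>i$, fix $W\subset T$ with $|W|=d$. Let $L_a$, for $a\in W$, be the Lagrange basis polynomials for the nodes $t_{id}+a$. By (1),
$$v_{i-1}(w_{<i},z_i,z_{>i})=f(p_i)\prod_{a\in W}(z_i-t_{id}-a)+\sum_{a\in W}L_a(z_i)\,v_i(w_{<i},a,z_{>i}).$$
The first term and the coefficients $L_a(z_i)$ do not depend on $z_l$, and $\sum_aL_a=1$. So the right side agrees on $T$ with an $f(p_l)$-polynomial in $z_l$. This completes the induction.

Finally, $v_0=f(x+\sum_lz_lp_l)$. Setting all coordinates of $z$ but one to zero proves the lemma. ∎

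For a fixed node set $T$, apply Lemma 4(i) to the finitely many vectors $\omega(z,w)-\omega$ with $z,w\in T^m$. Then apply Lemma 5 to the node set $hT$. For every fixed $p_1,\dots,p_m$ and every $i$, this gives
$$\Pr_{x_0,t}\big[\text{accept and }x_0\notin\mathrm{Fit}(p_i,hT)\big]\longrightarrow0\qquad(h\downarrow0). \tag{2}$$

Let $a_i(x,p)$ be the acceptance probability when we set $x_0=x$ and $p_i=p$ and draw everything else at random. It is a Borel function, defined for all $(x,p)$. Put
$$a=\sum_{i=1}^m a_i,\qquad \Gamma_p=\{x:a(x,p)>0\},\qquad G_x=\{p:a(x,p)>0\}.$$
Integrate (2) over the samples other than $p_i$ and sum over $i$. By dominated convergence, for every $p$,
$$I_h:=\int a(x,p)\,\mathbf 1[x\notin\mathrm{Fit}(p,hT)]\,d\gamma(x)\longrightarrow0 .$$
For any $\delta>0$,
$$\gamma\big(\Gamma_p\setminus\mathrm{Fit}(p,hT)\big)\le\gamma\{x:0<a(x,p)<\delta\}+I_h/\delta.$$
Let $h\downarrow0$ and then $\delta\downarrow0$. For every $p$ and every node set $T$, we obtain
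$$\gamma\big(\Gamma_p\setminus\mathrm{Fit}(p,hT)\big)\longrightarrow0\qquad(h\downarrow0). \tag{3}$$

### 3.2 Finitely many directions

**Lemma 6.** Let $p_1,\dots,p_r\in\mathbb R^n$ be any finite list. If $\Gamma=\bigcap_i\Gamma_{p_i}$ has positive Gaussian measure, then $f$ is consistent on $\{p_1,\dots,p_r\}$.

*Proof.* Consider the following linear system in unknowns $\Phi(y)$, one for each $y\in\mathbb R^n$. For every $i$, every $y\in\mathbb R^n$ and every node set $T$, it has the equation
$$\sum_{\tau\in T}\frac{\Phi(y+\tau p_i)}{\prod_{\tau'\in T\setminus\{\tau\}}(\tau-\tau')}=f(p_i). \tag{4}$$
By Lagrange's formula, (4) says that $\tau\mapsto\Phi(y+\tau p_i)$ agrees on $T$ with an $f(p_i)$-polynomial.

We first show that every finite subsystem is solvable. For a fixed triple $(i,y,T)$,
$$\gamma\{x\in\Gamma:x+hy\notin\mathrm{Fit}(p_i,hT)\}\le\gamma\{x\in\Gamma:x+hy\notin\Gamma\}+\gamma\{x:x+hy\in\Gamma_{p_i}\setminus\mathrm{Fit}(p_i,hT)\}.$$
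Both terms tend to zero, by Lemma 4 and (3). Since $\gamma(\Gamma)>0$, for any finitely many triples there are $h>0$ and $x\in\Gamma$ such that $x+hy\in\mathrm{Fit}(p_i,hT)$ for all of them. Then $\Phi(y)=h^{-d}f(x+hy)$ solves the corresponding equations.

It follows that the whole system is solvable. Indeed, the left sides of (4) are vectors in the space of finite formal linear combinations of the unknowns. By finite solvability, sending each left side to its right side defines a linear functional on their span. Any linear extension of this functional to the whole space gives a solution.

Let $\Phi$ be a solution. Fixing $d$ nodes, including $0$, and varying the last one shows that $\tau\mapsto\Phi(y+\tau p_i)$ is an $f(p_i)$-polynomial on all of $\mathbb R$.

Let $V=\operatorname{span}(p_1,\dots,p_r)$, and choose a basis of $V$ from among the $p_i$. In these coordinates, $\Phi|_V$ is a polynomial of degree at most $d$ in each variable separately. By iterated Lagrange interpolation, $\Phi|_V$ is a polynomial. Let $Q$ be its homogeneous part of degree $d$. The coefficient of $\tau^d$ in $\Phi(\tau p_i)$ equals both $Q(p_i)$ and $f(p_i)$. Composing $Q$ with a linear projection onto $V$ gives the required form. ∎

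### 3.3 Completing the proof

Consistency of $f$ on $\{p_1,\dots,p_r\}$ is a Borel condition on the tuple, since it is an equality between two matrix ranks. By Lemma 6 and Fubini's theorem, $\gamma$-almost every $x$ has the following property:

> For every $r$, the function $f$ is consistent on $\mathcal D^r$-almost every tuple in $G_x^r$.

Fix such an $x$, and put $\psi(p)=(\phi(p),f(p))\in\mathbb R^{M+1}$. Let $W$ be a subspace of least dimension that contains $\psi(p)$ for $\mathcal D$-almost every $p\in G_x$. Put $r=\dim W$.

By minimality, for each proper subspace $W'$ of $W$, the set of $p\in G_x$ with $\psi(p)\in W\setminus W'$ has positive $\mathcal D$-measure. Choosing points one at a time, we see that the tuples in $G_x^r$ whose images form a basis of $W$ have positive $\mathcal D^r$-measure. So $f$ agrees with a form $Q$ on one such tuple. (If $r=0$, take $Q=0$.)

The functional $(y,b)\mapsto b-\langle Q,y\rangle$ vanishes on a basis of $W$, and hence on $W$. Thus $f(p)=Q(p)$ for $\mathcal D$-almost every $p\in G_x$, and
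$$\mathcal D(G_x)\le1-\operatorname{dist}_{\mathcal D}(f,\mathcal H_d).$$

Finally, for each $i$,
$$\Pr[\text{accept and }p_i\notin G_{x_0}]=\mathbb E\big[a_i(x_0,p_i)\,\mathbf 1[a(x_0,p_i)=0]\big]=0.$$
The samples are independent of each other and of $x_0$, so
$$\Pr[\text{accept}]\le\mathbb E_{x_0}\big[\mathcal D(G_{x_0})^m\big]\le\big(1-\operatorname{dist}_{\mathcal D}(f,\mathcal H_d)\big)^m .$$
This proves Theorem 2. ∎

## 4. The lower bound: proof of Theorem 3

We first treat $\mathcal H_d$. We may assume $n\ge k+2$, since otherwise the claim is trivial.

### 4.1 The hard instances

Fix $\theta\in(\varepsilon,1)$ and a large integer $N$. Let $\mathcal D_N$ be uniform on the points
$$p_i=(1,i,i^2,\dots,i^{n-1}),\qquad 1\le i\le N.$$
Any $n$ of these points are linearly independent. Put $R=\lfloor n/(k+2)\rfloor$.

Since $2R\le n$, a point $x$ has at most one representation $x=\sum_i\lambda_ip_i$ with at most $R$ nonzero coefficients. If it has one, write $\lambda(x)$ for the coefficient vector, and let the **weight** $\operatorname{wt}(x)$ be the size of its support. Otherwise put $\operatorname{wt}(x)=\infty$.

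Choose the following independently.

- Each of $\xi_1,\dots,\xi_N$ is $0$ with probability $1-\theta$, and is otherwise a standard Gaussian.
- The threshold $K$ is a positive integer with $\Pr[K\ge a]=1/a$ for every integer $a\ge1$.

Define the Borel function
$$e(x)=\begin{cases}\sum_i\xi_i\lambda_i(x)^d&\text{if }\operatorname{wt}(x)\le\min(K,R),\\[2pt]0&\text{otherwise.}\end{cases}$$
In particular, $e(p_i)=\xi_i$. The hard inputs will be a random form plus a small multiple of $e$.

**Lemma 7.** With probability $1-o(1)$ as $N\to\infty$, no form $Q$ satisfies $Q(p_i)=\xi_i$ for at least $(1-\varepsilon)N$ indices $i$. The same holds for any $N$ distinct points and any fixed finite-dimensional space of functions.

*Proof.* Suppose $Q(p_j)=\xi_j$ for all $j\in J$, where $|J|\ge(1-\varepsilon)N$. Choose $I\subseteq J$ so that $(\phi(p_i))_{i\in I}$ is a basis of the span of $(\phi(p_j))_{j\in J}$. Then $|I|\le M$. For each $j\in J\setminus I$, the value $\xi_j$ equals a linear combination of $(\xi_i)_{i\in I}$ whose coefficients depend only on $I$ and $j$.

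Fix $I$ and condition on $(\xi_i)_{i\in I}$. These equalities are then independent events, each of probability at most $1-\theta$. At least $(1-\varepsilon)N-M$ of them must occur. For large $N$, Hoeffding's inequality and a union bound over $I$ bound the probability by
$$(N+1)^M\exp\!\big(-2((\theta-\varepsilon)N-M)^2/N\big)=o(1).$$
For another function space, replace $\phi$ by the vector of evaluations of a basis. ∎

### 4.2 The structure of a query set

For subspaces $U,V\subseteq\mathbb R^C$, with $C$ finite, let $UV$ be the span of the coordinatewise products of their elements. Let $\operatorname{St}(V)=\{h\in\mathbb R^C:hV\subseteq V\}$.

**Kneser's theorem for codes** ([MZ, Theorem 3.3 of the arXiv version], valid over any field). For nonzero subspaces $U,V\subseteq\mathbb R^C$,
$$\dim UV\ge\dim U+\dim V-\dim\operatorname{St}(UV).$$

Call a finite nonempty set $C\subset\mathbb R^n\setminus\{0\}$ **connected** if there is no nonempty proper subset $S\subset C$ with $\mathbf 1_S\in\operatorname{St}(\mathcal H_d|_C)$. If there is such an $S$, then
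$$\mathcal H_d|_C=\mathcal H_d|_S\oplus\mathcal H_d|_{C\setminus S}.$$
By splitting repeatedly, we can partition any finite set of nonzero points into connected parts, in such a way that a function consistent on every part is consistent on the whole set.

The next lemma is known. It also follows from the splitting theorem of Lovitz and Petrov [LP], and [LL] makes a related use of Kneser's theorem.

**Lemma 8.** If $C$ is connected and $\dim\operatorname{span}C=\kappa+1\ge2$, then $|C|\ge d\kappa+2$.

*Proof.* Put $V_j=\mathcal H_j|_C$. Then $\dim V_1=\kappa+1$ and $V_j=V_{j-1}V_1$ for $j\ge2$.

The algebra $\operatorname{St}(V_d)$ contains the constants. If it contained a nonconstant $h$, it would contain the indicator of each level set of $h$, since these are polynomials in $h$. This would contradict connectedness, so $\dim\operatorname{St}(V_d)=1$.

For $j\le d$ we have $\operatorname{St}(V_j)\subseteq\operatorname{St}(V_d)$. Kneser's theorem therefore gives $\dim V_j\ge\dim V_{j-1}+\kappa$ for $2\le j\le d$. Hence $\dim V_d\ge d\kappa+1$. Since $|C|\ge2$ and $C$ is connected, $V_d\ne\mathbb R^C$. ∎

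**Lemma 9.** For every fixed set $X\subset\mathbb R^n$ with $|X|\le d(k+1)+1$,
$$\Pr_{K,\xi}[e\text{ is consistent on }X]\ \ge\ (1-\theta)^k-\frac{k+2}{n}.$$

*Proof.* The function $e$ and all forms vanish at $0$, so we may assume $0\notin X$. Partition $X$ into connected parts $C$ as above, and put $\kappa_C=\dim\operatorname{span}C-1$. If some $\kappa_C$ is positive, Lemma 8 gives $d\sum_C\kappa_C+2\le d(k+1)+1$. So in all cases
$$\sum_C\kappa_C\le k. \tag{5}$$

Fix a part $C$. Scan its points of finite weight in order of nondecreasing weight, keeping each point that is not in the span of those already kept. Let the kept points be $y_1,\dots,y_l$, with weights $a_1,\dots,a_l\ge1$. Then $l\le\kappa_C+1\le k+1$.

Every $y\in C$ of finite weight can be written as $y=\sum_j\beta_jy_j$ using only indices with $a_j\le\operatorname{wt}(y)$. The vector $\lambda(y)-\sum_j\beta_j\lambda(y_j)$ is a linear relation among at most $(l+1)R\le n$ of the points $p_i$. It is therefore zero, and
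$$\operatorname{supp}\lambda(y)\subseteq\bigcup_{j:\,a_j\le\operatorname{wt}(y)}\operatorname{supp}\lambda(y_j). \tag{6}$$

Put $a_*=\sum_ja_j$ if $l=\kappa_C+1$, and $a_*=\infty$ otherwise. Define
$$U_C=\bigcup_{j:\,a_j\le K<a_*}\operatorname{supp}\lambda(y_j).$$
This set depends on $K$ but not on $\xi$. We claim that if $K\le R$ and $\xi$ vanishes on $U_C$, then $e$ is consistent on $C$.

- If $K<a_*$, then (6) shows that $e$ vanishes on $C$.
- If $K\ge a_*$, then $l=\kappa_C+1$, so $C$ lies in the span of the $y_j$. Hence $C\subseteq\operatorname{span}\{p_i:i\in I\}$ for some $I$ with $|I|\le a_*\le K\le R$. On this subspace the $\lambda_i$ are linear functions, and $e=\sum_{i\in I}\xi_i\lambda_i^d$. This is the restriction of a form.

This proves the claim. Since $\Pr[a_j\le K<a_*]=1/a_j-1/a_*$, we have
$$\mathbb E|U_C|\le\sum_{j=1}^l a_j\Big(\frac1{a_j}-\frac1{a_*}\Big)\le\kappa_C. \tag{7}$$
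For the last inequality, the sum equals $l-1=\kappa_C$ when $a_*$ is finite, and equals $l\le\kappa_C$ otherwise.

Let $U=\bigcup_CU_C$. By (5) and (7), $\mathbb E|U|\le k$. Jensen's inequality now gives
$$\Pr[e\text{ is consistent on }X]\ge\mathbb E\big[(1-\theta)^{|U|}\big]-\Pr[K>R]\ge(1-\theta)^k-\frac1{R+1}.$$
Finally, $R+1>n/(k+2)$. ∎

### 4.3 Adaptive queries

Let $P$ be the random form with independent standard Gaussian coefficients.

**Lemma 10.** Fix a Borel function $e$ and a deterministic algorithm that makes at most $q$ adaptive queries. Let $X(P)$ be its query set on input $P$. Then
$$\liminf_{\eta\to0}\Pr_P[\text{it accepts }P+\eta e]\ \ge\ \Pr_P[\text{it accepts }P\text{, and }e\text{ is consistent on }X(P)].$$

*Proof.* We may assume $q\geq 1$ and, by repeating queries, that exactly $q$ are made. A transcript is the vector $y\in\mathbb R^q$ of answers. The $j$-th query $x_j$ is a Borel function of $y_{<j}$. Write
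$$\phi(x_j)=\sum_{i<j}\alpha_{ji}\phi(x_i)+r_j,$$
where $r_j$ is orthogonal to $\phi(x_1),\dots,\phi(x_{j-1})$ and $(\alpha_{ji})_i$ has least norm. Put
$$\mu_j=\sum_{i<j}\alpha_{ji}y_i,\qquad \sigma_j=\|r_j\|,\qquad b_j=e(x_j)-\sum_{i<j}\alpha_{ji}e(x_i).$$
These are Borel functions of $y_{<j}$ that do not involve $\eta$. On input $P+\eta e$,
$$y_j=\mu_j+\eta b_j+\langle P,r_j\rangle .$$

Given $y_{<j}$, the projection of $P$ onto the orthogonal complement of $\phi(x_1),\dots,\phi(x_{j-1})$ is a standard Gaussian on that complement. This follows by induction, because the $j$-th answer reveals only the component along $r_j$. So the conditional law of $y_j$ is $\mathcal N(\mu_j+\eta b_j,\sigma_j^2)$, which is a point mass when $\sigma_j=0$.

Call a transcript **safe** if $b_j=0$ whenever $\sigma_j=0$. Multiply the one-step likelihood ratios. On the set of safe transcripts, the law for parameter $\eta$ then has density
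$$L_\eta(y)=\prod_{j:\,\sigma_j>0}\exp\Big(\frac{\eta b_j(y_j-\mu_j)}{\sigma_j^2}-\frac{\eta^2b_j^2}{2\sigma_j^2}\Big)$$
with respect to the law for parameter $0$. As $\eta\to0$, $L_\eta\to1$ pointwise. By Fatou's lemma, the lower limit in the statement is at least the probability that the transcript on input $P$ is accepting and safe.

If $e$ agrees with a form $Q$ on all the queries, then $b_j=\langle Q,r_j\rangle$ for every $j$. Such a transcript is safe. ∎

### 4.4 Completing the proof

Run the tester with distribution $\mathcal D_N$. Let $\zeta$ denote all its randomness, including its samples, so that fixing $\zeta$ gives a deterministic algorithm. Take $\zeta$, $P$ and $(K,\xi)$ to be independent. Put $\beta=(1-\theta)^k-(k+2)/n$.

Apply Lemma 10 for each $(\zeta,K,\xi)$, and integrate using Fatou's lemma along a sequence $\eta\downarrow0$. This gives
$$\liminf_{\eta}\Pr[\text{accept }P+\eta e]\ \ge\ \mathbb E_{\zeta,P}\Big[\mathbf 1[\text{accept }P]\cdot\Pr_{K,\xi}\big[e\text{ is consistent on }X(\zeta,P)\big]\Big]\ \ge\ c\max(\beta,0).$$
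The last step uses Lemma 9 and completeness.

For $\eta\ne0$, the functions $P+\eta e$ and $e$ are at the same distance from $\mathcal H_d$. By Lemma 7, this distance exceeds $\varepsilon$ with probability $1-o(1)$. Soundness therefore bounds the left side by $s+o(1)$, where the error term does not depend on $\eta$ or on the tester. Letting $N\to\infty$ and then $\theta\downarrow\varepsilon$ proves Theorem 3 for $\mathcal H_d$. The argument allows the tester to depend on $\mathcal D_N$.

For $\mathcal P_d$ on $\mathbb R^n$, use the construction in $\mathbb R^{n+1}$. Every $p_i$ has first coordinate $1$. Running a tester for $\mathcal P_d$ on $F(1,\cdot)$ therefore tests whether $F$ is a form with respect to $\mathcal D_N$, with the same parameters. The proof above used only these distributions. It gives the claimed bound, even with $n+1$ in place of $n$. ∎

## 5. Proof of Theorem 1

By definition, $m$ is the least integer with $(1-\varepsilon)^m\le s/c$, and $m\ge1$.

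**Part 1.** With probability $1-c$, reject. Otherwise run the test of Theorem 2. Members of $\mathcal C$ are accepted with probability $c$. Functions at distance more than $\varepsilon$ are accepted with probability at most $c(1-\varepsilon)^m\le s$.

**Part 2.** Suppose $dm+1$ queries suffice. Theorem 3 with $k=m-1$ gives $s/c\ge(1-\varepsilon)^{m-1}-(m+1)/n$. This contradicts the assumption on $n$.

**Part 3.** Both bounds are quantitative versions of the folklore $\Omega(1/\varepsilon)$ argument. Fix $\theta\in(\varepsilon,1)$.

*Queries.* Let $\mathcal D$ be uniform on $N$ distinct points $p_i$. Put $f(p_i)=\xi_i$, with $\xi$ as in Section 4.1, and $f=0$ elsewhere. The run of a $q$-query tester on the zero function is independent of $\xi$. Conditional on that run, $f$ vanishes at all its queries with probability at least $(1-\theta)^q$. Lemma 7 gives $s+o(1)\ge c(1-\theta)^q$. Letting $N\to\infty$ and $\theta\downarrow\varepsilon$ yields $q\ge m$.

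*Samples.* Draw independent points $z_1,\dots,z_N\sim\gamma$. Give $f$ independent standard Gaussian values at these points, and put $f=0$ elsewhere. Let
$$\mathcal D=(1-\theta)\gamma+\theta\,\mathrm{Unif}\{z_1,\dots,z_N\}.$$
Almost surely, $f$ is at distance $\theta$ from the zero function, and every member of $\mathcal C$ agrees with $f$ on at most $\dim\mathcal C$ of the $z_i$. A nonzero polynomial also differs from $f$ at $\gamma$-almost every point. So for large $N$, almost surely,
$$\operatorname{dist}_{\mathcal D}(f,\mathcal C)\ge\min\{\theta,\ 1-\theta\dim\mathcal C/N\}>\varepsilon .$$

Suppose the tester uses at most $r$ samples, and draw all $r$ in advance. With probability $(1-\theta)^r$, they all come from the component $\gamma$. Conditional on this event, couple the run with a run on the zero function with distribution $\gamma$. The latter run is independent of the $z_i$, so it almost surely queries none of them, and the two runs coincide. Thus $s\ge c(1-\theta)^r$. Letting $\theta\downarrow\varepsilon$ gives $r\ge m$. ∎

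**Scope.** These results concern the exact-query model of [FY] and make no claim about approximate queries. The upper bound holds in every dimension. The exact query complexity for dimensions below the threshold in Theorem 1(2) is not determined here.
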